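\documentclass[11pt,a4paper]{article}
\usepackage[left=30mm,right=30mm,top=30mm,bottom=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\arcsinh}{\operatorname{arcsinh}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcG}{\mathcal{G}}

\begin{document}

\title{Distance Delaunay triangulations of hyperbolic surfaces:\\ the worst case and the typical case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how many vertices a closed hyperbolic surface of genus $g$ needs for a simplicial Delaunay triangulation whose edges are shortest paths. First, we show that $40(g-1)$ vertices always suffice, improving the bound $151g$ of Ebbens, Parlier and Vegter. Next, we construct surfaces of every genus that need at least $10g-6$ vertices, so that the worst case is determined within a factor of four. Finally, we show that linear growth is exceptional: with probability tending to one, a Weil--Petersson random surface needs at most $g^{4/5}(\log g)^2$ vertices.
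\end{abstract}

\section{Introduction}

A \emph{distance Delaunay triangulation} of a closed orientable hyperbolic surface $X$ is a Delaunay triangulation that is a simplicial complex and whose edges are shortest paths between their endpoints. Let $\omega(X)$ be the least number of vertices of such a triangulation, and let $\mcM_g$ be the moduli space of surfaces of genus $g$.

Ebbens, Parlier and Vegter \cite{EPV} proved that $\omega(X)\le 151g$ on $\mcM_g$, and remarked without details that their argument can be refined to give $124g$. They also showed that certain chains of pairs of pants need a linear number of vertices. Their lower bound is $(g-1)/(6+39N(N+1))$ for an integer $N\ge3$, hence at most $(g-1)/474$. Thick-thin point sets have since been used in algorithms on hyperbolic surfaces \cite{DDLPT,DPP}, but to our knowledge neither bound has been improved.

Our main result is the following.

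\begin{theorem}\label{thm:main}
For every $g\ge2$,
\[
10g-6\ \le\ \max_{X\in\mcM_g}\omega(X)\ \le\ 40(g-1).
\]
Moreover, the Weil--Petersson probability that $\omega(X)\le g^{4/5}(\log g)^2$ tends to $1$ as $g\to\infty$.
\end{theorem}

This combines Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:random}. The last statement addresses the question, raised in \cite{EPV}, of how $\omega$ behaves on random surfaces.

Both upper bounds rest on a criterion that attaches a simple closed geodesic to each edge that is not a unique shortest path. It is a local version of the known condition that empty disks have diameter less than half the systole \cite{BTV}. From \cite{EPV} we take the idea of placing three rows of three vertices around each short geodesic and a net elsewhere. The new point is that these rows also shield against all geodesics that \emph{cross} them. We can therefore work with a maximal disjoint family of geodesics of length up to $2.42$, well past the length at which geodesics start to intersect, and with a much coarser net. The lower bound uses a different method from that of \cite{EPV}: we let the surface degenerate to a metric graph and study where the vertices accumulate.

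We do not determine the optimal constant, and the question from \cite{EPV} whether $\max_{\mcM_g}\omega/g$ converges remains open. Nor do we claim that the exponent $4/5$ is optimal. For random surfaces we know only the general lower bound of order $\sqrt g$ \cite{JR}.

Section~\ref{sec:prelim} contains the notation and the criterion. The upper bound is proved in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:random} treats random surfaces. One numerical lemma is proved in the appendix.

\section{Preliminaries}\label{sec:prelim}

We write $X=\mD/\Gamma$, where $\mD$ is the hyperbolic plane. The area of $X$ is $4\pi(g-1)$. Our reference for the standard facts in this section is \cite{Buser}.

\paragraph{Fermi coordinates.}
Given an oriented line in $\mD$, a point has coordinates $(t,y)$, where $t$ is the position of its orthogonal projection on the line and the \emph{height} $y$ is its signed distance to the line. The distance $d$ between $(t,y)$ and $(t',y')$ satisfies
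\begin{equation}\label{eq:fermi}
\cosh d=\cosh(y-y')+\cosh y\cosh y'\,\big(\cosh(t-t')-1\big).
\end{equation}

\paragraph{Collars.}
For a simple closed geodesic $\alpha$ of length $\ell$, put
\[
w(\alpha)=w(\ell)=\arcsinh\big(1/\sinh(\ell/2)\big).
\]
The \emph{collar} of $\alpha$ is its $w(\alpha)$-neighbourhood. By the Collar Lemma \cite[Theorem 4.1.1]{Buser}, collars are embedded cylinders, and disjoint simple closed geodesics have disjoint collars. For $u\le w(\alpha)$, the $u$-neighbourhood of $\alpha$ has area $2\ell\sinh u$. Since $\cosh w(\ell)=\coth(\ell/2)$, for $u\ge0$ we have
\begin{equation}\label{eq:collar}
\cosh(w(\ell)+u)\sinh(\ell/4)=\cosh(\ell/4)\cosh u-\frac{e^{-u}}{2\cosh(\ell/4)}>\frac{e^u}{2},
\end{equation}
and this quantity increases with $\ell$. We write $\ell_*=2\arcsinh 1=1.7627\ldots$, so that $w(\ell_*)=\ell_*/2$.

\paragraph{Delaunay triangulations.}
Let $\mcP\subset X$ be finite and non-empty. A disk in $\mD$ is \emph{empty} if its interior contains no lift of a point of $\mcP$. The convex polygons inscribed in empty disks tile $\mD$. Triangulating them $\Gamma$-equivariantly and projecting to $X$ gives the Delaunay triangulations of $\mcP$. If every edge is the \emph{unique} shortest path between its endpoints, then there are no loops or double edges, and we have a distance Delaunay triangulation. The next lemma describes how this can fail.

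\begin{lemma}\label{lem:criterion}
Let $p\ne q$ lie on the circle in $\mD$ with centre $c$ and radius $R$. Suppose that the projection of $[p,q]$ to $X$ is not the unique shortest path between its endpoints. Then there is a primitive $\gamma\in\Gamma$, whose axis $\tilde\beta$ projects to a simple closed geodesic $\beta$, such that
\begin{enumerate}
\item[(a)] $d(q,\gamma p)\le d(q,p)$;
\item[(b)] $|t(q)-t(p)|\ge\ell(\beta)/2$ in Fermi coordinates along $\tilde\beta$;
\item[(c)] $\sinh R\ge\cosh d(c,\tilde\beta)\,\sinh(\ell(\beta)/4)$. In particular, $R\ge\ell(\beta)/4$.
\end{enumerate}
\end{lemma}

We call $\tilde\beta$ an \emph{obstruction} for $[p,q]$.

\begin{proof}
The segment $[p,q]$ meets the boundary of the Dirichlet domain of $p$ at a point $m$. Choose $\gamma\ne1$ with $d(m,\gamma p)=d(m,p)$. The segments $[p,m]$ and $[\gamma p,m]$ project to distinct shortest paths with the same endpoints, and such paths meet only at their endpoints. So $\gamma$ is represented by a simple loop. The triangle inequality through $m$ gives (a). The points $p$ and $\gamma p$ have equal heights and their $t$-coordinates differ by $\ell(\beta)$, so (a) and \eqref{eq:fermi} give (b).

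By (b), one of $p,q$ has $|t-t(c)|\ge\ell(\beta)/4$. The distance from $c$ to the line $t=t(c)+s$ has hyperbolic sine $\cosh d(c,\tilde\beta)\sinh|s|$, and (c) follows.
\end{proof}

\section{Upper bound for the number of vertices}\label{sec:upper}

\begin{theorem}\label{thm:upper}
Every closed hyperbolic surface of genus $g$ has a distance Delaunay triangulation with at most $40(g-1)$ vertices.
\end{theorem}

We outline the proof. We select a maximal disjoint family of geodesics of length less than $4r$, where $r=0.605$. Each is surrounded by a band of width at least $2r$ that carries nine vertices, and the rest of the surface receives an $r$-net. An empty disk centred outside the bands has radius less than $r$. So an obstruction is shorter than $4r$, and it either belongs to the family or crosses a band. The rows of vertices exclude the first possibility, and the width of the bands excludes the second. Disks centred in a band are handled by the Collar Lemma. Finally, the area that a band takes away from the net almost pays for its nine vertices.

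\subsection{Constructing the vertex set}

Fix $r=0.605$, and note that $w(4r)=0.615\ldots>r$. For $0<\ell<4r=2.42$, put $w=w(\ell)$ and $k=\cosh(\ell/6)$, and define heights $h$ and $H$ as follows.
\[
\begin{array}{c|c|c}
\ell&h&H\\\hline
0<\ell\le1&w-0.18&w+0.26\\
1<\ell\le1.95&w-0.18&w+0.23\\
1.95<\ell<2.42&r&0.348+\arcsinh(1.41/\ell)
\end{array}
\]
Let $b(y)$ be the distance between $(0,y)$ and $(\ell/6,h)$ in Fermi coordinates, so that
\[
\cosh b(y)=k\cosh y\cosh h-\sinh y\sinh h.
\]
The following properties of these numbers are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:num}
For $0<\ell<4r$:
\begin{enumerate}
\item[(i)] $r\le h<w<H\le w+0.348$ and $(k-1)\cosh^2w<0.118$;
\item[(ii)] $b(H)<r$ and $\cosh H\sinh(\ell/4)>\sinh r$;
\item[(iii)] $2\ell\sinh(H-0.348)\ge2.82$;
\item[(iv)] $(k\cosh h-1)/\sinh h<\tanh\max\{\ell/4,\,w/2\}$.
\end{enumerate}
\end{lemma}

Since $\cosh b(h)=1+(k-1)\cosh^2h<1.118$, we also have $\sinh b(h)<\tfrac12$. In particular $b(h)<r$.

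\begin{definition}\label{def:P}
Go through the simple closed geodesics of length less than $4r$ in order of non-decreasing length, and keep each one that is disjoint from those already kept. Call the resulting family $\mcG$.

For $\alpha\in\mcG$, take $h$ and $H$ corresponding to $\ell=\ell(\alpha)$. The \emph{band} of $\alpha$ is its open $h$-neighbourhood. Its \emph{central row} and its two \emph{outer rows} consist of the points with Fermi coordinates
\[
(j\ell/3,\,0)\qquad\text{and}\qquad(j\ell/3+\ell/6,\,\pm h),\qquad j=0,1,2.
\]
Let $\mcP_1$ be the union of all rows. Let $\mcP_2$ be a maximal subset of the complement of the bands such that each of its points is at distance at least $r$ from all other points of $\mcP=\mcP_1\cup\mcP_2$.
\end{definition}

The closures of the bands lie in disjoint collars, so the only points of $\mcP$ in a band are those of its central row. Also, a point at distance $y$ from a lift of $\alpha\in\mcG$ is within distance $b(y)$ of a lift of an outer row point.

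\begin{lemma}\label{lem:cross}
If a simple closed geodesic $\beta$ crosses $\alpha\in\mcG$, then $\ell(\beta)\ge\max\{\ell(\alpha),2w(\alpha)\}$.
\end{lemma}

\begin{proof}
Since $\beta$ crosses the collar of $\alpha$, we have $\ell(\beta)\ge2w(\alpha)$. Suppose that $\ell(\beta)<\ell(\alpha)$. Then $\beta$ was rejected because it crosses some $\alpha'\in\mcG$ with $\ell(\alpha')\le\ell(\beta)$, so $\alpha'\neq\alpha$. Hence $\ell(\beta)\ge2w(\alpha)+2w(\alpha')>4r$, a contradiction.
\end{proof}

\subsection{The edges are unique shortest paths}

In this subsection $p\neq q$ are lifts of points of $\mcP$ on the boundary of an empty disk with centre $c$ and radius $R$.

\begin{lemma}\label{lem:outside}
If $c$ projects to a point outside the bands, then $[p,q]$ has no obstruction.
\end{lemma}

\begin{proof}
By maximality of $\mcP_2$ we have $R<r$. Suppose that $\tilde\beta$ is an obstruction, with corresponding element $\gamma$. Then $\ell(\beta)<4r$, so $\beta$ either crosses a member of $\mcG$ or belongs to $\mcG$.

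\smallskip\noindent\emph{Case 1: $\beta$ crosses $\alpha\in\mcG$.}
Since $R<r\le h$, neither $p$ nor $q$ projects to the central row of $\alpha$. So the broken line $\ldots,p,q,\gamma p,\gamma q,\ldots$ has no vertex in any lift of the band of $\alpha$. It has the same ideal endpoints as $\tilde\beta$, and therefore passes from one side of such a lift to the other. Thus one of its segments has length at least $2h\ge2r$. By Lemma~\ref{lem:criterion}(a), however, each segment has length at most $d(p,q)\le2R<2r$.

\smallskip\noindent\emph{Case 2: $\beta\in\mcG$.}
Put $\ell=\ell(\beta)$ and $y=d(c,\tilde\beta)\ge h$. We show that $\sinh R<\cosh y\sinh(\ell/4)$, which contradicts Lemma~\ref{lem:criterion}(c). For $y\ge H$ this follows from $R<r$ and Lemma~\ref{lem:num}(ii). For $h\le y\le H$ we use $R\le b(y)$. The quantity
\[
\frac{\sinh^2b(y)}{\cosh^2y}=(k\cosh h-\tanh y\sinh h)^2+\tanh^2y-1
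\]
is a convex function of $\tanh y$. At $y=H$ it is less than $\sinh^2(\ell/4)$ by Lemma~\ref{lem:num}(ii). At $y=h$ it equals
\[
(k-1)(1+\cosh b(h))<4.24\sinh^2(\ell/12)<\sinh^2(\ell/4).
\]
So it is less than $\sinh^2(\ell/4)$ on all of $[h,H]$.
\end{proof}

\begin{lemma}\label{lem:inside}
If $c$ projects into the band of some $\alpha\in\mcG$, then $[p,q]$ has no obstruction.
\end{lemma}

\begin{proof}
Put $\ell=\ell(\alpha)$. Use Fermi coordinates along the lift $\tilde\alpha$ whose band contains $c$, oriented so that $c$ has height $y\in[0,h)$. Then $R\le b(y)$. Suppose that $\tilde\beta$ is an obstruction.

\smallskip\noindent\emph{Case 1: $\tilde\beta=\tilde\alpha$.}
Let $x$ be a lift of a point of $\mcP$ with $|t(x)-t(c)|>\ell/6$. If $x\in\tilde\alpha$, then another point of the central row is closer to $c$. Otherwise the height of $x$ has absolute value at least $h$, and \eqref{eq:fermi} gives $d(c,x)>b(y)$. In both cases $x$ is not on the boundary of the disk. Hence $|t(p)-t(q)|\le\ell/3$, contrary to Lemma~\ref{lem:criterion}(b).

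\smallskip\noindent\emph{Case 2: $\tilde\beta\ne\tilde\alpha$ and $\beta$ does not cross $\alpha$.}
The lifted collars around $\tilde\alpha$ and $\tilde\beta$ are disjoint, so $d(c,\tilde\beta)\ge w(\beta)+w-y$. By Lemma~\ref{lem:criterion}(c) and \eqref{eq:collar}, we get $\sinh R>e^{w-y}/2$. It therefore suffices to prove that
\[
e^{2y}\sinh^2b(y)\le e^{2w}/4\qquad\text{for }0\le y\le h.
\]
The left side has the form $(Ae^{2y}+B)^2-e^{2y}$, which is convex in $e^{2y}$, so we check the endpoints. At $y=h$ the inequality follows from $\sinh b(h)<\frac12$. At $y=0$, Lemma~\ref{lem:num}(i) and $k<1.083$ give
\[
\sinh^2b(0)=\sinh^2h+(k+1)(k-1)\cosh^2h<\sinh^2w+\tfrac14<e^{2w}/4.
\]

\smallskip\noindent\emph{Case 3: $\beta$ crosses $\alpha$.}
By Lemmas~\ref{lem:criterion}(c) and~\ref{lem:cross}, we have $R\ge\mu:=\max\{\ell/4,w/2\}$. We show that $R<\mu$.

The segments joining consecutive points of the lifted outer row at height $h$ have lowest height $y_0$, where $\tanh y_0=(\tanh h)/k$. The function $b$ increases on $[y_0,\infty)$. So if $y\ge y_0$, then
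\[
R\le b(h)<\tfrac16\ell\coth(\ell/2).
\]
For $\ell\ge\ell_*$ the right side is at most $\sqrt2\,\ell/6<\ell/4$. For $\ell\le\ell_*$ it is at most $\sqrt2\,\ell_*/6<\ell_*/4\le w/2$.

If $y<y_0$, then $c$ lies in an isosceles triangle whose base joins consecutive points of one row and whose apex is the nearest point of the other row. There are two types of such triangles. By \eqref{eq:fermi}, their circumradii have hyperbolic tangents
\[
\frac{k\cosh h-1}{\sinh h}\qquad\text{and}\qquad\frac{k\cosh h-1}{k\sinh h}.
\]
Both radii are less than $\mu$ by Lemma~\ref{lem:num}(iv). Every point of a triangle is within the circumradius of some vertex, so $R<\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

The equilateral triangle with side $r$ has angle $\theta=0.99667\ldots$ and circumradius $\rho=0.3476\ldots$. We need a local form of the packing bound of Fejes T\'oth \cite{FT} and B\"or\"oczky \cite{Bor}, and include the short proof.

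\begin{lemma}\label{lem:cell}
Let $Q\subset\mD$ have pairwise distances at least $r$, and let $p\in Q$. The points within distance $\rho$ of $p$ that are closer to $p$ than to any other point of $Q$ form a set of area at least $2\pi(\pi-3\theta)/(3\theta)>0.318$.
\end{lemma}

\begin{proof}
An open disk of radius $\rho$ cannot contain three points of $Q$, since two of them would subtend an angle of at most $2\pi/3$ at its centre. So the caps that the bisectors cut from the disk of radius $\rho$ about $p$ have disjoint interiors. What remains is a union of sectors and of isosceles triangles with legs $\rho$ and apex angles at most $\theta$.

The triangle with apex angle $\varphi$ has area $2\sum_{n\ge1}\tanh^{2n}(\rho/2)\sin(n\varphi)/n$. Its derivative is a Poisson kernel minus $1$, so it is concave on $[0,\pi]$. For $\varphi=\theta$ the area is $(\pi-3\theta)/3$. Hence each triangle and each sector has area at least $(\pi-3\theta)/(3\theta)$ per unit angle.
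\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemmas~\ref{lem:criterion}, \ref{lem:outside} and~\ref{lem:inside}, every Delaunay triangulation of $\mcP$ is a distance Delaunay triangulation. It remains to count the vertices.

Since $\cosh b(y)$ is convex, we have $b(y)<r$ on $[h,H]$. So the points of $\mcP_2$ are at distance more than $H>w$ from each $\alpha\in\mcG$. Every simple closed geodesic of length less than $r$ belongs to $\mcG$, and a loop homotopic to it based outside its collar has length at least $\ell_*>r$. As the shortest essential loop at a point is simple, all lifts of points of $\mcP_2$ have pairwise distances at least $r$.

Apply Lemma~\ref{lem:cell} to these lifts. We obtain $|\mcP_2|$ disjoint subsets of $X$, each of area more than $0.318$. They avoid the $(H-0.348)$-neighbourhoods of the geodesics in $\mcG$. By Lemma~\ref{lem:num}(i) and (iii), these neighbourhoods are disjoint and each has area at least $2.82$. Since $|\mcG|\le3(g-1)$,
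\[
|\mcP|\le9|\mcG|+\frac{4\pi(g-1)-2.82\,|\mcG|}{0.318}\le39.52\,(g-1)+0.14\,|\mcG|<40(g-1).\qedhere
\]
\end{proof}

\section{Surfaces that need $10g-6$ vertices}\label{sec:lower}

We first define a trivalent metric graph $G$, whose vertices we call \emph{nodes}. For $g\ge3$, take a path $u_1,\ldots,u_{g-2}$ with edges of length $100$. Attach an edge of length $10$ to every $u_i$. Attach one more edge of length $100$ to $u_1$, and one to $u_{g-2}$. We call these $g$ attached edges \emph{stems}, and we glue a loop of length $1$ to the free end of each. For $g=2$, join two such loops by a stem of length $100$.

For $\lambda>0$, let $X_\lambda$ be a surface with a pants decomposition dual to $G$, in which the curve $\alpha_e$ dual to an edge $e$ of length $|e|$ satisfies $2w(\alpha_e)=\lambda|e|$. The twists are arbitrary.

\begin{theorem}\label{thm:lower}
For each $g\ge2$ and all sufficiently large $\lambda$, we have $\omega(X_\lambda)\ge10g-6$.
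\end{theorem}

As $\lambda\to\infty$, the vertices of a triangulation accumulate at finitely many points of $G$, in groups of at least three. We show that each loop needs seven vertices near it, and that each node $u_i$ needs one further group.

\subsection{Passing to the limit}

Define $f\colon X_\lambda\to G$ by mapping each collar onto its edge, linearly in the height, and the rest of each pair of pants to its node. The map $f$ is $(1/\lambda)$-Lipschitz. The fibres of $f$ have bounded diameter as $\lambda\to\infty$, so
\[
d(x,x')=\lambda\,d_G(f(x),f(x'))+O(1).
\]
In particular, $f$ takes shortest paths to paths that are shortest up to $o(1)$.

Suppose that Theorem~\ref{thm:lower} fails. Then along some sequence $\lambda\to\infty$ there are distance Delaunay triangulations $T$ of $X_\lambda$ with at most $10g-7$ vertices. Pass to a subsequence along which the abstract complex $T$ is constant and $f(p)$ converges for each vertex $p$. From now on $\lambda$ is a large member of this subsequence.

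We call the limit points \emph{sites}. The \emph{multiplicity} of a site is the number of vertices converging to it. A site \emph{serves} $x\in G$ if it is a nearest site to $x$. By the \emph{cell} of a vertex we mean its closed Voronoi cell. If $K\subset G$ is compact, then $f^{-1}(K)$ meets only cells of vertices whose sites serve some point of $K$.

\begin{lemma}\label{lem:carry}
Let $Y\subset X_\lambda$ be a closed curve or a connected compact subsurface, and let $V$ be the set of vertices whose cells meet $Y$. Then, in $\pi_1(X_\lambda)$, the group of $Y$ is conjugate into the group of a component of the subgraph of $T$ spanned by $V$.
\end{lemma}

\begin{proof}
Let $\tilde Y$ be a component of the preimage of $Y$ in $\mD$. The lifted vertices whose cells contain a given point are the vertices of a Delaunay polygon, edge or vertex, so they span a connected subgraph. Hence the lifted vertices whose cells meet $\tilde Y$ span a connected subgraph. This subgraph is invariant under the stabilizer of $\tilde Y$.
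\end{proof}

\begin{lemma}\label{lem:mult}
Every site has multiplicity at least $3$, and a site at a node has multiplicity at least $4$. Suppose that a site $s$ of multiplicity $3$ lies inside an edge $e$. Then its vertices span a $3$-cycle homotopic to $\alpha_e$, and for each fixed $x$ near $s$, all three of their cells meet the circle $f^{-1}(x)$.
\end{lemma}

\begin{proof}
Points near a site are served by that site only. Apply Lemma~\ref{lem:carry} to a circle $f^{-1}(x)$, which represents a primitive element. For a site at a node, apply it also to the surrounding pair of pants, whose group is not cyclic. The claims follow because $T$ is simplicial: a subgraph on at most two vertices is a forest, and a subgraph on three vertices has at most one cycle.
\end{proof}

\subsection{Seven vertices near each loop}

Fix a loop $O$ of $G$, with node $v$ and dual curve $\alpha$. Let $N(O)$ be the closed ball of radius $2$ about $v$.

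\begin{lemma}\label{lem:seven}
The sites in $N(O)$ have total multiplicity at least $7$.
\end{lemma}

\begin{proof}
Suppose that the total multiplicity is at most $6$.

\medskip\noindent\emph{Step 1: there are two sites.}
Some site $s$ lies on $O$. Otherwise the edges of $T$, being shortest paths, would all avoid the one-holed torus $f^{-1}(O)$. Let $O'$ be the union of $O$ and the initial segment of length $\frac12$ of its stem. Points of $O'$ are within distance $1$ of $s$, so they are served only by sites in $N(O)$.

Suppose that $s$ is the only site in $N(O)$. The edges between its vertices lie in the preimage of a small ball, which is a planar subsurface. By Lemma~\ref{lem:carry} this subsurface carries the group of $f^{-1}(O)$. That is impossible, since $f^{-1}(O)$ contains two curves with algebraic intersection number one.

By Lemma~\ref{lem:mult}, there are thus exactly two sites $s,s'$ in $N(O)$. Both have multiplicity $3$, and neither is $v$. Let $A$ and $B$ be their sets of vertices. Then $A$ spans a $3$-cycle homotopic to $\alpha$. We claim that
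\begin{enumerate}
\item[(I)] on one of the two sides of this cycle, all edges leaving $A$ end in $B$;
\item[(II)] some vertex of $A$ has no neighbour outside $A\cup B$.
\end{enumerate}

\noindent\emph{Step 2: (I) and (II) contradict each other.}
The triangles along the side given by (I) form a cyclic strip. Three of them contain an edge of the cycle. Each of the others contains an edge between vertices of $B$, and these edges form a closed walk homotopic to $\alpha$. This walk is essential, so it has at least three edges and visits all of $B$. Hence at least six edges leave $A$ on this side, and they reach every vertex of $B$.

Write $A=\{a,a',a''\}$ with $a'$ as in (II). On the other side there are triangles $aa'b$ and $a'a''b'$ with $b,b'\in B$. If $b\ne b'$, they give four more edges between $A$ and $B$, although there can be at most nine in total. If $b=b'$, then $b$ is joined to all of $A$ on this side and to some vertex of $A$ on the first side. This gives a double edge.

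\medskip\noindent\emph{Step 3: proof of (I).}
If $A$ has no neighbour outside $A\cup B$, both claims are trivial. Assume that it has one. The cells of adjacent vertices meet, so some $x\in G\setminus O'$ is served both by $s$ and by a site outside $N(O)$. If $s'$ were on the stem, it would be closer to $x$ than one of these two sites. So $s'\in O$. As $s$ serves $x$, it also serves $v$, and hence
\[
\sigma:=d_G(s,v)\le d_G(s',v).
\]
Since $s\ne s'$, this gives $\sigma<\frac12$. Edges from $A$ to vertices outside $A\cup B$ are shortest paths that do not cross the cycle. So they all leave on the side facing the short arc from $s$ to $v$. This proves (I).

\medskip\noindent\emph{Step 4: proof of (II).}
Suppose that every vertex of $A$ has a neighbour outside $A\cup B$. Cells are star-shaped, so each of the three cells contains a point over the point of the stem at distance $\frac14$ from $v$.

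Put $\ell=\ell(\alpha)$ and $w=w(\alpha)=\lambda/2$, so that $\ell\sim4e^{-w}$. Lift the cycle to a path $(a_j)_{j\in\mathbb Z}$ near a lift $\tilde\alpha$. Choose Fermi coordinates $a_j=(t_j,y_j)$ with
\[
t_{j+3}=t_j+\ell,\qquad y_j=(\tfrac12-\sigma)\lambda+o(\lambda).
\]
The edges are shortest paths, so the gaps $d_j=t_{j+1}-t_j$ satisfy $|d_j|\le\ell/2$. Three consecutive gaps sum to $\ell$, so $0\le d_j\le\ell/2$. Let $z_j$ be a lift, in the cell of $a_j$, of the point found above. It has height at least $w$. Like every point of the cell of $a_j$, it satisfies $|t-t_j|\le\ell/2$.

The shortest path from $z_j$ to $a_j$ crosses the pair of pants at $v$ along a simple arc, from the stem to the end of $O$ that faces $s$. All such arcs are homotopic. So, up to the stabilizer of $\tilde\alpha$, all $z_j$ lie in the same lift of the collar of the stem, at depth $\lambda/4$. The points at depth at least $\lambda/4$ in this lift form a convex set at distance at least $w+\lambda/4$ from $\tilde\alpha$. Its projection on $\tilde\alpha$ has length $O(e^{-w-\lambda/4})=o(\ell)$. Thus there is a number $t^*$ such that
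\begin{equation}\label{eq:tstar}
t(z_j)\in t^*+\ell\mathbb Z+o(\ell)\qquad\text{for all }j.
\end{equation}

We now locate the bisector of $a_j$ and $a_{j+1}$. Put $m_j=(t_j+t_{j+1})/2$, $\bar y=(y_j+y_{j+1})/2$ and $\eta=y_{j+1}-y_j$. For $z=(t,y)$, formula \eqref{eq:fermi} gives
\[
F(z):=\frac{\cosh d(z,a_j)-\cosh d(z,a_{j+1})}{2\cosh y}
=\cosh y_j\sinh\tfrac{d_j}2\,\sinh(t-m_j)+\sinh\tfrac\eta2\;Q(z),
\]
where
\[
Q(z)=\frac{\sinh(y-\bar y)}{\cosh y}-\sinh\bar y\,\big(\cosh(t-t_{j+1})-1\big).
\]
Fix a small $\varepsilon>0$ and put $y^-=(\frac12-\sigma-\varepsilon)\lambda>0$. By Lemma~\ref{lem:mult}, the cells of $a_j$ and $a_{j+1}$ both contain points at height $y^-$. Hence $F$ vanishes at some $z^-=(t^-,y^-)$ with $|t^--m_j|\le\ell$. This gives
\[
\big|\sinh\tfrac\eta2\big|\,|Q(z^-)|\le\cosh y_j\sinh\tfrac{d_j}2\,\sinh\ell.
\]
Both terms of $Q(z^-)$ are negative, so $|Q(z^-)|\ge\frac13e^{\bar y-2y^-}$. In particular $d_j>0$, since otherwise $\eta=0$ and $a_j=a_{j+1}$.

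At $z_j$ and $z_{j+1}$, on the other hand,
\[
|Q|\le e^{-\bar y}+\ell^2e^{\bar y}=O(e^{-\bar y})=o(|Q(z^-)|).
\]
So at these two points
\[
F=\cosh y_j\sinh\tfrac{d_j}{2}\,\big(\sinh(t-m_j)+o(\ell)\big).
\]
Since $F(z_j)\le0\le F(z_{j+1})$ for every $j$, we conclude that
\[
m_{j-1}-o(\ell)\le t(z_j)\le m_j+o(\ell).
\]
The three arcs $[m_{j-1},m_j]$ partition the circle $\mathbb R/\ell\mathbb Z$, and they have lengths $(\ell-d_{j+1})/2\ge\ell/4$. By \eqref{eq:tstar}, all three come within $o(\ell)$ of $t^*$, which is impossible. This proves (II) and the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
The $g$ disjoint balls $N(O)$ account for at least $7g$ vertices, by Lemma~\ref{lem:seven}. Consider a node $u_i$, and let $O$ be the loop on its stem of length $10$. The ball $N(O)$ contains a site, so the sites serving $u_i$ lie within distance $12$ of $u_i$.

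Suppose that all these sites lie in $N(O)$. Then the same holds for the sites serving points near $u_i$. The edges between the corresponding vertices are shortest paths, so they stay in a one-holed torus disjoint from the pair of pants at $u_i$. By Lemma~\ref{lem:carry}, every closed geodesic in that pair of pants is homotopic into the torus. This is false for a figure-eight geodesic.

So there is a site outside $N(O)$ within distance $12$ of $u_i$. The resulting $g-2$ sites are distinct and lie in none of the $g$ balls. By Lemma~\ref{lem:mult}, $T$ has at least $7g+3(g-2)=10g-6$ vertices, a contradiction.
\end{proof}

\section{Random surfaces}\label{sec:random}

We equip $\mcM_g$ with the Weil--Petersson probability measure.

\begin{theorem}\label{thm:random}
The probability that $\omega(X)\le g^{4/5}(\log g)^2$ tends to $1$ as $g\to\infty$.
\end{theorem}

The idea is that three vertices on a sufficiently long simple closed geodesic prevent it from being an obstruction, wherever the other vertices are. We balance the cost of doing this up to length $4L$ against the cost of covering $X$ by disks of radius $L$.

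We use the following results of Mirzakhani \cite{Mir} on the Weil--Petersson volumes $V_{g,n}$. For measurable $\phi\ge0$, her integration formula gives
\[
\mathbb E\sum_\beta\phi(\ell(\beta))\le\frac1{V_g}\int_0^\infty\phi(x)\Big(V_{g-1,2}(x,x)+\sum_{i=1}^{g-1}V_{i,1}(x)V_{g-i,1}(x)\Big)x\,dx,
\]
where $\beta$ runs over the simple closed geodesics. Moreover, $V_{g,n}(x_1,\ldots,x_n)\le e^{\sum x_i/2}V_{g,n}$, and both $V_{g-1,2}$ and $\sum_iV_{i,1}V_{g-i,1}$ are $O(V_g)$. Hence, for an absolute constant $C$,
\begin{equation}\label{eq:mir}
\mathbb E\sum_\beta\phi(\ell(\beta))\le C\int_0^\infty\phi(x)\,xe^x\,dx.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:random}]
Put $L=\frac15\log g$ and $n=\lceil g^{4/5}(\log g)^{3/2}\rceil$. A point with injectivity radius less than $L$ lies at a distance $y$ from a simple closed geodesic of length $\ell<2L$, where $\cosh y\sinh(\ell/2)<\sinh L$. Each geodesic accounts for an area of at most $2\ell\sinh L/\sinh(\ell/2)$ in this way. By \eqref{eq:mir}, the expected area of the set of such points is $O(L^2e^{2L})$.

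So by \eqref{eq:mir} and Markov's inequality, the following hold with probability tending to $1$:
\begin{itemize}
\item the systole is at least $1/\log g$;
\item at most $\log g$ simple closed geodesics have length less than $6$, and at most $n$ have length at most $4L$;
\item the points with injectivity radius less than $L$ have total area at most $\sqrt g$.
\end{itemize}
Fix such a surface. We build a vertex set in three stages.

First, choose $n$ independent uniform points. At a point with injectivity radius at least $L$, the ball of radius $L-1$ has area at least a constant times $g^{1/5}$. So it misses all $n$ points with probability $o(1/g)$. We can therefore fix a choice for which the set $U$ of points at distance at least $L-1$ from all chosen points has area at most $\sqrt g+1$. Add a maximal $1$-separated subset of the points at distance at least $L$ from all chosen points. The balls of radius $\frac12$ about the added points are disjoint and contained in $U$, so we add $O(\sqrt g\,(\log g)^2)$ points. From now on every empty disk has radius $R<L$. By Lemma~\ref{lem:criterion}(c), no geodesic longer than $4L$ can be an obstruction.

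Second, add three equally spaced points on each simple closed geodesic $\beta$ of length $\ell\in[6,4L]$. An empty disk of radius $R$ centred at distance $y$ from a lift of $\beta$ then satisfies
\[
\sinh R<\cosh R\le\cosh y\cosh(\ell/6)\le\cosh y\sinh(\ell/4).
\]
So that lift is not an obstruction.

Third, let $\beta$ have length $\ell<6$, and define $y_1$ by $\cosh y_1\sinh(\ell/4)=4$. In the annular cover of $X$ associated with $\beta$, the $y_1$-neighbourhood of $\beta$ has area at most $32$. It has an $(\ell/5)$-dense subset of $O(\ell^{-2})$ points, and we add their projections. Consider an empty disk as before. If $y\le y_1$, then $R\le\ell/5<\ell/4$. If $y>y_1$, then
\[
\sinh R<\tfrac12e^{y-y_1+6/5}<2e^{y-y_1}\le\cosh y\sinh(\ell/4).
\]
Again there is no obstruction. This stage adds $O((\log g)^3)$ points in all.

By Lemma~\ref{lem:criterion}, we obtain a distance Delaunay triangulation. It has $O(n)$ vertices, which is less than $g^{4/5}(\log g)^2$ for large $g$.
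\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:num}}\label{app}

We have $\cosh r=1.18866\ldots$, $\sinh r=0.64258\ldots$ and $\tanh r=0.54059\ldots$. The function
\[
q(\ell)=(k-1)\cosh^2w=2\big(\sinh(\ell/12)\coth(\ell/2)\big)^2
\]
is increasing, because $x\coth x$ and $(\sinh x)/x$ are. It satisfies
\[
q(1)<0.066,\qquad q(1.95)<0.095,\qquad q(2.42)<0.118.
\]

\paragraph{Part (i).}
We have $w(1.95)=0.7935\ldots$ and $w(2.42)=0.6150\ldots$. In the third range, $H>0.9$ and $1.41/\ell<1/\sinh(\ell/2)$. These facts and the bound on $q$ give (i).

\paragraph{Parts (ii) and (iii) for $\ell\le1.95$.}
Write $h=w-\delta$, $H=w+\varepsilon$ and $\tau=\tanh w$. By \eqref{eq:fermi},
\[
\cosh b(H)=\cosh(\varepsilon+\delta)+q(\ell)\,(\cosh\varepsilon+\tau\sinh\varepsilon)(\cosh\delta-\tau\sinh\delta).
\]
The product of the last two factors is a concave quadratic in $\tau$. Its maximum is less than $1.09$ for $\varepsilon=0.26$, and less than $1.06$ for $\varepsilon=0.23$. So in the first and second ranges, $\cosh b(H)$ is less than
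\[
1.099+0.066\cdot1.09<1.172\qquad\text{and}\qquad1.086+0.095\cdot1.06<1.187,
\]
respectively. Hence $b(H)<r$.

By \eqref{eq:collar}, the quantity $\cosh H\sinh(\ell/4)$ exceeds $e^{0.26}/2>0.648$ in the first range. In the second range it exceeds its limit at $\ell=1$, which is $0.673\ldots$. This proves (ii).

For (iii), note that
\[
2\ell\sinh(H-0.348)\ge2\ell\sinh(w-0.118)=\frac{2\ell}{\sinh(\ell/2)}\big(\cosh0.118-\cosh(\ell/2)\sinh0.118\big).
\]
The right side decreases on $(0,1.95]$, and equals $2.839\ldots$ at $\ell=1.95$.

\paragraph{Parts (ii) and (iii) for $\ell>1.95$.}
Here (iii) holds with equality, and
\[
\cosh H\sinh(\ell/4)>\cosh(0.9)\sinh(0.4875)>0.72.
\]
Since $h=r$, the inequality $b(H)<r$ is equivalent to $\Phi(\ell)<0$, where
\[
\Phi(\ell)=\ell\,(k\cosh H-\tanh r\sinh H-1).
\]
With $m=1.41$ and $\rho_0=0.348$ we have
\[
\Phi(\ell)=\sqrt{\ell^2+m^2}\,(k\cosh\rho_0-\tanh r\sinh\rho_0)+m\,(k\sinh\rho_0-\tanh r\cosh\rho_0)-\ell.
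\]
The first term is a product of positive increasing convex functions of $\ell$, so $\Phi$ is convex. Finally, $\Phi(1.95)=-0.0038\ldots$ and $\Phi(2.42)=-0.0073\ldots$.

\paragraph{Part (iv).}
The left side of (iv) equals $\tanh(h/2)+(k-1)\coth h$.

Let $\ell\le\ell_*$. Then $\tanh(w/2)-\tanh(h/2)=\sinh(0.09)/(\cosh(w/2)\cosh(h/2))$, so it suffices to show that
\[
q(\ell)\cdot\coth h\cdot\frac{\cosh(w/2)\cosh(h/2)}{\cosh^2w}<\sinh0.09.
\]
Each of the three factors increases with $\ell$, and at $\ell=\ell_*$ their product is $0.0838\ldots$.

Let $\ell\ge\ell_*$. Then $r\le h\le\arcsinh1-0.18$. The left side of (iv) increases with $h$ on this interval, because $\cosh h>k$. It is therefore at most $0.337+1.653(k-1)$. This bound is convex in $\ell$, whereas $\tanh(\ell/4)$ is concave, so it is enough to compare them at the endpoints. At $\ell_*$ the bound is less than $0.409$, while $\tanh(\ell_*/4)>0.414$. At $2.42$ it is less than $0.474$, while $\tanh(0.605)>0.540$. \qed

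\end{document}
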